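\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Mn}{M_n(\C)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\title[An elementary proof for scaled $q$-numerical ranges]
{An elementary proof of the sharp spectral bound for scaled $q$-numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A12, 47A25; Secondary 15A60}
\keywords{$q$-numerical range, spectral set, Crouzeix conjecture, similarity, disk automorphism}

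\begin{document}

\begin{abstract}
Let $A$ be a complex matrix of order $n\geq2$ and let $0<|q|\leq1$. We give a
short proof of the theorem of Aouichaoui and O'Loughlin, and of Jin, that
$\Omega_q(A)=q^{-1}W_q(A)$ is a spectral set for $A$ with the sharp constant
\[
 \max\left\{1,\frac{2|q|}{1+\sqrt{1-|q|^2}}\right\}.
\]
A lemma about two vectors takes the place of extremal functions, and yields the
underlying transfer principle for arbitrary compact sets. The proof includes
the case $q=1$ and needs nothing deeper than Cauchy's formula and the
Toeplitz--Hausdorff theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and $A\in\Mn$. Norms are Euclidean or operator norms, and inner
products are linear in the first variable. Given $C\geq1$, a compact set
$K\supseteq\sigma(A)$ is called a $C$-spectral set for $A$ when
\[
 \norm{f(A)}\leq C\norm{f}_K,\qquad \norm{f}_K=\max_{z\in K}\abs{f(z)},
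\]
for all rational $f$ without poles in $K$. This property passes to every larger
compact set.

The basic example is the numerical range
\[
 W(A)=\{\ip{Ax}{x}:\norm{x}=1\}.
\]
Crouzeix \cite{Crouzeix2004} conjectured that it is always a $2$-spectral set.
After the constants $11.08$ \cite{Crouzeix2007} and $1+\sqrt2$ \cite{CP}, the
constant $2$ was reached in 2026 by Jin \cite{Jin} and by Lorist and
Schwenninger \cite{LS}.

For $0<|q|\leq1$, the $q$-numerical range \cite{MA,Tsing,LMR} and its scaled
version are the compact sets
\[
 W_q(A)=\{\ip{Ax}{y}:\norm{x}=\norm{y}=1,\ \ip{x}{y}=q\},
 \qquad \Omega_q(A)=\frac1qW_q(A).
\]
O'Loughlin and Rani \cite[Conjecture~4.2]{OR} proposed that every polynomial
$p$ satisfies
\begin{equation}\label{eq:main}
 \norm{p(A)}\leq\max\left\{1,\frac2\gamma\right\}\norm{p}_{\Omega_q(A)},
 \qquad\text{where}\quad
 \gamma=\frac{1+\sqrt{1-|q|^2}}{|q|}.
\end{equation}
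This was proved by Aouichaoui and O'Loughlin \cite[Theorem~4.1]{AO}, and
independently in a revised version of \cite{Jin}. Completely bounded versions
have since been obtained for $n\leq3$ \cite{ACV} and for disks containing
$\Omega_q(A)$ \cite{KOV}.

In \cite{AO}, inequality \eqref{eq:main} is deduced from the case $q=1$ by a
transfer principle for similarities. That principle rests on Mergelyan's
theorem, on the existence of an extremal function on a convex domain
\cite{Crouzeix2004}, and on the orthogonality of the associated singular
vectors \cite{CGL,Bickel}. To apply it, one needs Tsing's theorem that $W_q(A)$
is convex \cite{Tsing} and two theorems of Li, Mehta and Rodman on the interior
of $W_q(A)$ \cite{LMR}.

Our proof of \eqref{eq:main} and of its sharpness, Theorem~\ref{thm:main}, uses
none of these results. The point is that orthogonality does not require
extremality. If $f(A)$ lengthens a vector, then composing $f$ with a suitable
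disk automorphism gives a function $g$ such that $g(A)$ maps some vector to an
orthogonal one, and lengthens it by at least the same factor. The automorphism
comes from the intermediate value theorem, and the comparison of lengths from
Pythagoras' theorem. This gives Theorem~\ref{thm:transfer}, a transfer
principle for all compact sets which contains \cite[Theorem~3.3]{AO}. Convexity
and interior points of $\Omega_q(A)$ then play no part, and scalar matrices
need no separate treatment.

We owe to \cite{AO} the plan of passing through similarities, the rescaling of
an orthogonal pair, Proposition~\ref{prop:inclusion}, and the extremal matrix.
Disk automorphisms already appear, as variations of an extremal function, in
the proof of the orthogonality theorem \cite[Theorem~5.1]{CGL}. The case $q=1$,
which is quoted in \cite{AO}, is proved here in full by the argument of
\cite{LS} with a shorter ending. We have not been able to consult Jin's proof
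of \eqref{eq:main}. Our comparison is therefore with \cite{AO}, and we claim no
priority over \cite{Jin} for any step, including the use of disk automorphisms
and rank-one stretches.

\section{Scaled \texorpdfstring{$q$}{q}-numerical ranges and stretches}

From now on $q$ and $\gamma$ are related as in \eqref{eq:main}; every
$\gamma\geq1$ arises in this way. With $\tau=\sqrt{|q|^{-2}-1}$ we have
\begin{equation}\label{eq:parameters}
 \gamma+\gamma^{-1}=2/|q|,\qquad \gamma-\gamma^{-1}=2\tau.
\end{equation}
Substituting $y=\overline q(x+w)$ in the definition of $W_q(A)$ gives
\begin{equation}\label{eq:omega}
 \Omega_q(A)=\{\ip{Ax}{x+w}:\norm{x}=1,\ w\perp x,\ \norm{w}=\tau\}.
\end{equation}

The first lemma is the known nesting property of the scaled ranges
\cite{LMR,OR}. We prove it with the circles considered in \cite{Tsing}, using
connectedness instead of convexity.

\begin{lemma}\label{lem:nesting}
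If $\ip{x}{y}=1$ and $\norm{x}\norm{y}\leq1/|q|$, then
$\ip{Ax}{y}\in\Omega_q(A)$.
\end{lemma}

\begin{proof}
Put $z=\ip{Ax}{y}$. Rescaling $x$ and $y$ by reciprocal positive factors, we
may assume that $\norm{x}=1$. Then $y-x\perp x$ and $\norm{y-x}\leq\tau$.

For a unit vector $e$, let $d(e)=Ae-\ip{Ae}{e}e$, so that $d(e)\perp e$. The
continuous function
\[
 e\longmapsto\abs{z-\ip{Ae}{e}}-\tau\norm{d(e)}
\]
is nonpositive at $x$, since $z-\ip{Ax}{x}=\ip{d(x)}{y-x}$, and nonnegative at
a unit eigenvector of $A$. The unit sphere is connected, so the function
vanishes at some $e$. Hence $z-\ip{Ae}{e}=\ip{d(e)}{w}$ for some $w\perp e$ of
length $\tau$: take a suitable multiple of $d(e)$, or any such $w$ if $d(e)=0$.
Thus $z=\ip{Ae}{e+w}$, and \eqref{eq:omega} applies.
\end{proof}

\begin{proposition}\label{prop:inclusion}
If $S$ is Hermitian and $I\leq S\leq\gamma I$, then
$W(S^{-1}AS)\subseteq\Omega_q(A)$.
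\end{proposition}

\begin{proof}
For a unit vector $h$, put $x=Sh$ and $y=S^{-1}h$. Then $\ip{x}{y}=1$ and
$\ip{S^{-1}ASh}{h}=\ip{Ax}{y}$. Since $t^2+\gamma^2t^{-2}\leq1+\gamma^2$ for
$1\leq t\leq\gamma$,
\[
 2\gamma\norm{x}\norm{y}\leq\norm{x}^2+\gamma^2\norm{y}^2
 =\ip{(S^2+\gamma^2S^{-2})h}{h}\leq1+\gamma^2=2\gamma/|q|.
\]
Now apply Lemma~\ref{lem:nesting}.
\end{proof}

The \emph{$\gamma$-stretch along} a vector $u\neq0$ is the matrix $S$ with
$Su=\gamma u$ that fixes every vector orthogonal to $u$. It satisfies
$I\leq S\leq\gamma I$, and its condition number
$\kappa(S)=\norm{S}\norm{S^{-1}}$ equals $\gamma$. Stretches also give the
similarity formula of \cite[Theorem~2.2]{AO}, which we record although it is
not needed later.

\begin{corollary}
$\Omega_q(A)=\bigcup_{\kappa(S)\leq\gamma}W(S^{-1}AS)$.
\end{corollary}

\begin{proof}
If $\kappa(S)\leq\gamma$, then $S=cS_0U$ with $c>0$, $U$ unitary and
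$I\leq S_0\leq\gamma I$. Hence
$W(S^{-1}AS)=W(S_0^{-1}AS_0)\subseteq\Omega_q(A)$.

The opposite inclusion is trivial if $\gamma=1$, so by \eqref{eq:omega} we may
assume that $0<q<1$. Let $x,y$ be unit vectors with $\ip{x}{y}=q$. The nonzero
vectors $u=\gamma x-y$ and $v=\gamma y-x$ are orthogonal by
\eqref{eq:parameters}, and
\[
 (\gamma^2-1)x=\gamma u+v,\qquad(\gamma^2-1)y=u+\gamma v.
\]
So the $\gamma$-stretch $S$ along $u$ satisfies $S^2y=\gamma x$. For $h=Sy$ we
get $\norm{h}^2=\gamma q$ and $\ip{S^{-1}ASh}{h}=\gamma\ip{Ax}{y}$, whence
$q^{-1}\ip{Ax}{y}\in W(S^{-1}AS)$.
\end{proof}

\section{Orthogonal pairs and transfer on compact sets}

The following lemma is our substitute for the theory of extremal pairs.

\begin{lemma}\label{lem:pair}
Suppose that $\norm{x}<\norm{y}$ and that $\ip{x}{y}$ is real. Then there is
$a\in(-1,1)$ such that $u=x-ay$ and $v=y-ax$ satisfy
\[
 u\perp v,\qquad \norm{u}<\norm{v},\qquad
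 \norm{y}\norm{u}\leq\norm{x}\norm{v}.
\]
\end{lemma}

\begin{proof}
The number $\ip{x-ay}{y-ax}$ is real for real $a$. It equals $\norm{x+y}^2>0$
at $a=-1$ and $-\norm{x-y}^2<0$ at $a=1$, so it vanishes at some $a\in(-1,1)$.
As $(1-a^2)x=u+av$ and $(1-a^2)y=v+au$, Pythagoras' theorem gives
\[
 (1-a^2)^2\norm{x}^2=\norm{u}^2+a^2\norm{v}^2,\qquad
 (1-a^2)^2\norm{y}^2=\norm{v}^2+a^2\norm{u}^2.
\]
Subtracting shows that $\norm{u}<\norm{v}$, and then
\[
 (1-a^2)^2\bigl(\norm{x}^2\norm{v}^2-\norm{y}^2\norm{u}^2\bigr)
 =a^2\bigl(\norm{v}^4-\norm{u}^4\bigr)\geq0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\gamma\geq1$. If a compact set $K$ is a $C$-spectral set for $S^{-1}AS$
for every $\gamma$-stretch $S$, then $K$ is a $\max\{1,C/\gamma\}$-spectral set
for $A$.
\end{theorem}

\begin{proof}
Similar matrices have the same spectrum, so $\sigma(A)\subseteq K$. Let $f$ be
rational without poles in $K$, with $\norm{f}_K\leq1$. Let $x\in\C^n$ and
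$y=f(A)x$. It suffices to show that $\norm{y}>\norm{x}$ implies
$\norm{y}\leq(C/\gamma)\norm{x}$.

Multiplying $f$ by a unimodular constant, we may assume that $\ip{x}{y}$ is
real. Take $a,u,v$ from Lemma~\ref{lem:pair} and put
\[
 g=\frac{f-a}{1-af}.
\]
Then $g$ is rational without poles in $K$, and $\norm{g}_K\leq1$. Moreover,
\[
 g(A)u=g(A)(I-af(A))x=(f(A)-aI)x=v.
\]
Since $v\neq0$, also $u\neq0$. The $\gamma$-stretch $S$ along $u$ fixes $v$, so
\[
 g(S^{-1}AS)u=S^{-1}g(A)Su=\gamma v.
\]
The hypothesis gives $\gamma\norm{v}\leq C\norm{u}$, and therefore
\[
 \norm{y}\leq\frac{\norm{v}}{\norm{u}}\norm{x}\leq\frac C\gamma\norm{x}.
 \qedhere
\]
\end{proof}

Taking $K$ to be the closure of a bounded convex domain in the next statement
recovers \cite[Theorem~3.3]{AO}.

\begin{corollary}
For each $B\in\Mn$, let $\mathcal K(B)$ be a $C$-spectral set for $B$. Let
$\gamma>1$, and let $K$ be a compact set that contains $\mathcal K(S^{-1}AS)$
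whenever $\kappa(S)<\gamma$. Then $K$ is a $\max\{1,C/\gamma\}$-spectral set
for $A$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:transfer} applies with any $\lambda\in[1,\gamma)$ in place of
$\gamma$. Let $\lambda$ tend to $\gamma$.
\end{proof}

\section{From numerical ranges to scaled \texorpdfstring{$q$}{q}-numerical ranges}

We first prove the estimate that is to be transferred. The positive kernel
below goes back to \cite{DD}, and the numbers $b_k$ and the test vectors are
those of \cite[Lemma~1]{LS}. The only change of substance is that choosing the
least $b_k$ replaces a weighted telescoping sum.

\begin{theorem}[\cite{Jin,LS}]\label{thm:crouzeix}
For every $B\in\Mn$, the set $W(B)$ is a $2$-spectral set for $B$.
\end{theorem}

\begin{proof}
Let $f$ be rational with $\abs{f}<1$ on $W(B)$, and put $T=f(B)$. We must show
that $m=\norm{T}$ is at most $2$. Since $W(B)$ is compact and convex, it lies
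in the interior of a closed convex polygon on which $f$ has no poles and
$\abs{f}<1$. Let $\Gamma$ be the boundary of this polygon, with arc length $ds$
and outward unit normal $\nu$, and set
\[
 M(\zeta)=\frac{\nu(\zeta)}{2\pi}(\zeta I-B)^{-1},\qquad
 E_k=\int_\Gamma\bar f^{\,k}M\,ds\qquad(k\geq0).
\]
Cauchy's formula reads $T^k=\int_\Gamma f^kM\,ds$. Thus $E_0=I$, and both $T^k$
and $E_k$ tend to $0$. Each $E_k$ commutes with $T$, because $M$ does.

If $e$ is a unit vector and $h=(\zeta I-B)e$, then convexity of the polygon
gives
\[
 2\pi\re\ip{M(\zeta)h}{h}
 =\re\bigl(\overline{\nu(\zeta)}\,(\zeta-\ip{Be}{e})\bigr)\geq0.
\]
So $M+M^*\geq0$, and
\[
 [F,G]=\re\int_\Gamma\ip{(M+M^*)F}{G}\,ds
\]
is a real semi-inner product on the continuous functions $\Gamma\to\C^n$, for
which multiplication by $\bar f$ is contractive. For constant vectors $h,h'$,
\begin{equation}\label{eq:moments}
 [\bar f^{\,k}h,h']=\re\ip{(E_k+T^{*k})h}{h'},\qquad [h,h]=2\norm{h}^2.
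\end{equation}

Suppose that $m>2$. Choose unit vectors $x,y$ with $Tx=my$ and $T^*y=mx$, and
put
\[
 F=\bar fy-x,\qquad h_k=T^{*k}x,\qquad b_k=\re\ip{T^kE_kx}{x}.
\]
By \eqref{eq:moments} and the identity $E_{k+1}y=TE_{k+1}x/m$,
\begin{equation}\label{eq:two}
 [\bar f^{\,k}x,h_k]=b_k+\norm{h_k}^2,\qquad
 [\bar f^{\,k+1}y,h_k]=\frac{b_{k+1}}m+m\norm{h_k}^2.
\end{equation}
The second formula with $k=0$ gives
\[
 0\leq\tfrac12[F,F]\leq2-[\bar fy,x]=2-m-\frac{b_1}m<-\frac{b_1}m,
\]
so $b_1<0$. Subtracting the formulas in \eqref{eq:two}, we obtain
\begin{align*}
 \frac{b_{k+1}}m-b_k+(m-1)\norm{h_k}^2
 &=[\bar f^{\,k}F,h_k]\\
 &\leq\tfrac12[F,F]+\tfrac12[h_k,h_k]\leq-\frac{b_1}m+\norm{h_k}^2.
\end{align*}
As $m>2$, it follows that $b_1+b_{k+1}\leq mb_k$ for all $k$. Since $b_1<0$ and
$b_k\to0$, the sequence $b_1,b_2,\dots$ has a least term $b_j$, which is
negative. Then $2b_j\leq b_1+b_{j+1}\leq mb_j$, contradicting $m>2$.
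\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $0<|q|\leq1$. For every $A\in\Mn$, the set $\Omega_q(A)$ is a
spectral set for $A$ with constant
\[
 \max\left\{1,\frac2\gamma\right\}
 =\max\left\{1,\frac{2|q|}{1+\sqrt{1-|q|^2}}\right\}.
\]
No smaller constant is valid for all $A\in\Mn$, even for polynomials.
\end{theorem}

\begin{proof}
Let $S$ be a $\gamma$-stretch. By Proposition~\ref{prop:inclusion}, the compact
set $\Omega_q(A)$ contains $W(S^{-1}AS)$, so by Theorem~\ref{thm:crouzeix} it
is a $2$-spectral set for $S^{-1}AS$. Theorem~\ref{thm:transfer} now gives the
first assertion.

For sharpness, let $e_1,e_2$ be orthonormal and define $Nx=2\ip{x}{e_2}e_1$, so
that $\norm{N}=2$. Take $x,w$ as in \eqref{eq:omega}, and put
$s=\abs{\ip{x}{e_1}}$ and $t=\sqrt{1-s^2}$. Then $\abs{\ip{x}{e_2}}\leq t$.
Also $\abs{\ip{e_1}{w}}\leq\tau t$, because the component of $e_1$ orthogonal
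to $x$ has length $t$. By \eqref{eq:parameters},
\[
 \abs{\ip{Nx}{x+w}}\leq2st+2\tau t^2
 \leq\gamma s^2+(\gamma^{-1}+2\tau)t^2=\gamma.
\]
Thus $\abs{z}\leq\gamma$ on $\Omega_q(N)$. The polynomial $p(z)=z$ forces the
constant to be at least $2/\gamma$, and $p(z)=1$ forces it to be at least $1$.
\end{proof}

\end{document}
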